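\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\oo}{\mathbf o}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Spatial preferential attachment networks: A short proof]{Spatial preferential attachment networks:\\ A short proof of the power laws and clustering limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacob and M\"orters found the limiting degree distributions, clustering coefficients and edge lengths of a spatial preferential attachment network. We give a short, self-contained proof of their theorems. Cutting space into arcs of a large fixed length changes the neighborhoods of few vertices and leaves independent, identically distributed pieces, to which the classical law of large numbers applies. No infinite limit graph and no second moment calculation are needed. The proof also shows that the outdegree has an exponential tail, and it represents the limiting edge length as a product of three independent variables. This representation corrects the published tail estimate for edge lengths by logarithmic factors in borderline cases.
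\end{abstract}

\maketitle

\section{Introduction}

Large networks often combine two features: their degrees follow a power law, and two neighbors of a vertex have a good chance of being adjacent. The preferential attachment rule of Barab\'asi and Albert~\cite{BA} explains the first feature but not the second. One remedy is to give the vertices positions and to favor short edges, as was done by Flaxman, Frieze and Vera~\cite{FFV} and by Aiello et al.~\cite{Aiello}. Jacob and M\"orters~\cite{JM} introduced a flexible model of this kind and proved four limit theorems for it, on indegrees, outdegrees, clustering coefficients and edge lengths. In particular, they showed that the limiting global clustering coefficient is positive exactly when the degree distribution has a finite second moment.

Their proof constructs an infinite graph and shows that the rescaled finite graphs converge to it locally. This takes an auxiliary coupling, because outdegrees are not monotone in the size of the torus. They then adapt the second moment argument of Penrose and Yukich~\cite{PY} to pass from local convergence to empirical averages. Later work on robustness~\cite{JM17,GM} builds on this framework, and Gracar, Grauer, L\"uchtrath and M\"orters~\cite{GGLM} follow the same route for a simpler model in which age replaces degree. Closest to the present paper is the work of Hirsch and M\"onch~\cite{HM}. For affine attachment rules and power-law profiles, they derive a large deviation principle for neighborhoods by forbidding long edges and invoking process-level large deviations for marked Poisson processes.

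In this paper we prove the four theorems of~\cite{JM} by a more elementary argument, which has three steps.
\begin{enumerate}
\item The incoming edges of one vertex are the jumps of a pure birth process. One calculation gives both their number and their lengths (Lemma~\ref{lem:in}).
\item A vertex has large outdegree only if an explicit Poisson variable is large, or if one of its older neighbors has an unusually high degree for its age. Both events are exponentially unlikely (Lemma~\ref{lem:out}).
\item If we cut the circle into long arcs and run the dynamics separately in each, a vertex keeps all its incoming edges unless one of them crossed a cut. By the first step such vertices are rare, and the arcs are independent (Proposition~\ref{prop:lln}).
\end{enumerate}
The third step replaces the infinite graph, the local convergence proof and the second moment calculation. It is also the only concentration argument we need. We use no result of~\cite{JM}. Apart from basic properties of Poisson processes, the inputs are the law of a Yule process and the law of large numbers for i.i.d.\ variables.

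Several of the ideas are borrowed. The rescaling, the edge marks, the monotonicity of indegrees and the birth process in logarithmic time come from~\cite{JM}. Comparisons like Lemma~\ref{lem:delete} appear in~\cite{HM,GM}, and domination by a Yule process is used in~\cite{GM}. Computing the degree law by stopping a birth process at an exponential time is standard; see Betken, D\"oring and Ortgiese~\cite[Lemma~2.1]{BDO}, who credit Bhamidi. The Poisson variable in the second step is the outdegree in an age-based model as in~\cite{GGLM}. Decomposition into independent boxes goes back at least to Beardwood, Halton and Hammersley~\cite{BHH}, and removing few edges to leave small pieces is the idea behind hyperfiniteness~\cite{Schramm}. Our contribution is to combine these into a short proof. To our knowledge, the exponential outdegree bound and the product formula for edge lengths are new for this model.

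Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:methods} carries out the three steps, and Section~\ref{sec:proofs} deduces the theorems. Section~\ref{sec:variants} contains closing remarks.

\section{The model}\label{sec:model}

Let $\T_t=\R/t\mathbb Z$ be the circle of length $t$, with its usual distance $d$, and let $\N_0=\N\cup\{0\}$. The model has two parameters:
\begin{enumerate}
\item a nonincreasing \emph{profile function} $\varphi\colon[0,\infty)\to[0,1]$ with $\int_0^\infty\varphi=1/2$;
\item a nondecreasing \emph{attachment rule} $f\colon\N_0\to(0,\infty)$ with $f(k)/k\to\gamma\in(0,1)$.
\end{enumerate}
The vertices are the points of a unit intensity Poisson process on $\T_1\times(0,\infty)$. The vertex $\x=(x,s)$ has position $x$ and birth time $s$.

\subsection*{Construction rule}
When $\y=(y,r)$ is born, it sends an edge to each older vertex $\x=(x,s)$, independently, with probability
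\[
\varphi\Bigl(\frac{r\,d(x,y)}{f(Z_\x(r-))}\Bigr),
\]
where $Z_\x(r-)$ is the number of edges that $\x$ has received before time $r$. The length of this edge is $d(x,y)$. We write $G_t$ for the graph at time $t$.

In a given graph, $Z_\x$, $Y_\x$ and $D_\x=Z_\x+Y_\x$ denote the indegree, outdegree and degree of $\x$. We write $\langle\mu,g\rangle=\int g\dd\mu$, and $g\asymp h$ if $g/h$ stays between two positive constants. Averages and ratios with an empty denominator may be defined arbitrarily, since they will occur with vanishing probability.

\section{Main results}\label{sec:results}

Theorems~\ref{thm:in}--\ref{thm:len} correspond to the theorems with the same numbers in~\cite{JM}. Limits of random variables in this section are in probability, as $t\to\infty$.

\subsection{Indegree distribution}
Let $\mu_t(k)$ be the proportion of vertices of $G_t$ with indegree $k$. For $k\in\N_0$ put
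\[
\bar\mu(k)=\prod_{l=0}^{k-1}\frac{f(l)}{1+f(l)},\qquad
\mu(k)=\bar\mu(k)-\bar\mu(k+1)=\frac{\bar\mu(k)}{1+f(k)}.
\]
Since $\log(1+1/f(l))\sim1/(\gamma l)$, we have
\begin{equation}\label{eq:power}
\bar\mu(k)=k^{-1/\gamma+o(1)}\qquad\text{and}\qquad\mu(k)=k^{-(1+1/\gamma)+o(1)}.
\end{equation}
Thus $\mu$ is a probability measure with $\mu([k,\infty))=\bar\mu(k)$, and its mean $m=\sum_{k\ge1}\bar\mu(k)$ is finite. If $f$ is affine, then $\log(1+1/f(l))=1/(\gamma l)+O(l^{-2})$, so $\bar\mu(k)\asymp k^{-1/\gamma}$.

\begin{theorem}\label{thm:in}
Let $g\colon\N_0\to\R$ satisfy $|g|\le g^*$ for a nondecreasing function $g^*$ with $\langle\mu,g^*\rangle<\infty$. Then $\langle\mu_t,g\rangle\to\langle\mu,g\rangle$.
\end{theorem}

In~\cite{JM} the function $g\ge0$ is nondecreasing with $\langle\mu,g^p\rangle<\infty$ for some $p>1$.

\subsection{Outdegree distribution}
Let $\nu_t(k)$ be the proportion of vertices of $G_t$ with outdegree $k$.

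\begin{theorem}\label{thm:out}
There are a probability measure $\nu$ on $\N_0$ and constants $C,\kappa>0$ such that:
\begin{enumerate}
\item $\langle\nu_t,g\rangle\to\langle\nu,g\rangle$ whenever $g(k)=O(e^{\theta k})$ for some $\theta<\kappa$;
\item $\nu([k,\infty))\le Ce^{-\kappa k}$ for all $k$.
\end{enumerate}
\end{theorem}

This contains the result of~\cite{JM}, where $g(k)=o(e^{k^\delta})$ and the tail bound is $o(e^{-k^\delta})$, for $0<\delta<1-\gamma$.

\subsection{Clustering}
Here the orientation of edges is ignored. An \emph{open triangle} is a vertex together with two of its neighbors, adjacent or not. If $D_\x\ge2$, let $c^{\rm loc}_\x$ be the number of triangles containing $\x$ divided by $\binom{D_\x}2$, and otherwise let $c^{\rm loc}_\x=0$. The average and global clustering coefficients of a finite graph $G$ are
\[
c^{\rm av}(G)=\frac{\sum_\x c^{\rm loc}_\x}{\#\{\x:D_\x\ge2\}},\qquad
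c^{\rm glob}(G)=\frac{3\,\#\{\text{triangles}\}}{\#\{\text{open triangles}\}}.
\]

\begin{theorem}\label{thm:clust}
\leavevmode
\begin{enumerate}
\item There is a constant $c^{\rm av}_\infty>0$ such that $c^{\rm av}(G_t)\to c^{\rm av}_\infty$.
\item There is a constant $c^{\rm glob}_\infty\ge0$ such that $c^{\rm glob}(G_t)\to c^{\rm glob}_\infty$. It is positive if and only if $\sum_kk^2\mu(k)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Edge length distribution}
Let $\lambda_t$ be the empirical distribution of the edge lengths of $G_t$, each multiplied by $t$. Take independent variables $J,X,U$, where $\P(J=k)=\bar\mu(k)/m$ for $k\ge1$, the variable $X$ has density $2\varphi$, and $U$ is uniform on $(0,1)$. Define
\[
\lambda=\text{the law of }\ f(J-1)\,X/U.
\]

\begin{theorem}\label{thm:len}
\leavevmode
\begin{enumerate}
\item For every bounded Borel function $g$ we have $\langle\lambda_t,g\rangle\to\langle\lambda,g\rangle$.
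\item Suppose that $\varphi(x)\asymp1\wedge x^{-\delta}$ with $\delta>1$. Put $\beta=1\wedge(\delta-1)$ and $i=\one\{\delta=2\}$. Let $\psi(y)=1$ for $y\le1$ and $\psi(y)=y^{-\beta}(1+\log y)^i$ for $y>1$. Then, for $K\ge1$,
\begin{equation}\label{eq:exact}
\lambda([K,\infty))\asymp\sum_{k\ge1}\bar\mu(k)\,\psi(K/k).
\end{equation}
In particular, let $\eta$ be the smallest of the three numbers $1$, $1/\gamma-1$, $\delta-1$, and let $j$ count how many of them equal $\eta$. Then $\lambda([K,\infty))=K^{-\eta+o(1)}$. If $\eta<1/\gamma-1$, or if $\bar\mu(k)\asymp k^{-1/\gamma}$ (as for affine $f$), then
\begin{equation}\label{eq:log}
\lambda([K,\infty))\asymp K^{-\eta}(1+\log K)^{j-1}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem~4(2) of~\cite{JM} states that $\lambda([K,\infty))\asymp1\wedge K^{-\eta}$ in all cases. The exponent is right, but this form of the estimate cannot hold without exceptions. For $\varphi(x)=1\wedge(4x)^{-2}$ and $f(k)=(k+1)/4$, formula~\eqref{eq:log} gives the order $K^{-1}\log K$. Some condition on $f$ is also needed when $\eta=1/\gamma-1$. If $f(k)=\gamma k(1+1/\log k)$ for large $k$, then $\bar\mu(k)\asymp k^{-1/\gamma}(\log k)^{1/\gamma}$, and the terms $k>K$ in~\eqref{eq:exact} already have order $K^{-\eta}(\log K)^{1/\gamma}$. As~\eqref{eq:exact} gives the exact order for every $f$, it contains the published estimate in every case where that estimate is true.
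\end{rem}

\section{Methods of proof}\label{sec:methods}

\subsection{The rescaled picture}
Let $\X^t$ be a unit intensity Poisson process on $\T_t\times(0,1]$. Given $\X^t$, attach independent uniform marks $\V(\x,\y)\in(0,1)$ to its pairs of points. Define a graph $H_t$ on $\X^t$ by letting $\y=(y,r)$ send an edge to an older vertex $\x=(x,s)$ exactly when
\begin{equation}\label{eq:rule}
\V(\x,\y)\le\varphi\Bigl(\frac{r\,d(x,y)}{f(Z_\x(r-))}\Bigr).
\end{equation}
The map $(x,s)\mapsto(tx,s/t)$ preserves area and the product of time and distance. Hence $H_t$ has the law of $G_t$ with all lengths multiplied by $t$, and it suffices to study $H_t$.

Call the vertices younger than $\x$ its \emph{candidates}. The vertex $\x$ examines them in order of birth and accepts those satisfying~\eqref{eq:rule}. This run does not involve the edges pointing to any other vertex.

\begin{lemma}\label{lem:delete}
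Suppose that a vertex accepts finitely many candidates. Delete some candidates, so that finitely many remain, and repeat the run. Every candidate accepted in the new run was accepted in the old one. If no deleted candidate was accepted in the old run, then both runs accept the same candidates.
\end{lemma}

\begin{proof}
Use induction over the remaining candidates in order of birth. If the inclusion holds before the birth of $\y$, then the current indegree in the new run is at most that in the old run. The right side of~\eqref{eq:rule} is nondecreasing in the indegree, so the inclusion extends to $\y$. If no deleted candidate was accepted, the same induction shows that the two indegrees, and hence the two decisions, always agree.
\end{proof}

The \emph{neighborhood} of $\x$ is the subgraph induced by $\x$ and its neighbors, rooted at $\x$, with the orientations and lengths of its edges. A \emph{score} $h(\x)$ is a real measurable function of this neighborhood. We study the averages
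\[
A_t(h)=\frac1t\sum_{\x\in\X^t}h(\x).
\]
Under $\P_t$ we add to $\X^t$ a \emph{typical vertex} $\oo=(0,S)$, with $S$ independent and uniform on $(0,1)$, give the new pairs fresh marks, and build the graph by~\eqref{eq:rule}. The Mecke formula~\cite[Theorem~4.1]{LP} states that, for measurable $F\ge0$,
\[
\E\sum_{\x\in\X^t}F(\x,\X^t)=\int_{\T_t\times(0,1]}\E F(\x,\X^t\cup\{\x\})\dd\x.
\]
Applying it after averaging over the marks, and using rotation invariance, we get
\begin{equation}\label{eq:mecke}
\E A_t(h)=\E_t h(\oo)
\end{equation}
for every nonnegative or integrable score.

\subsection{The incoming edges of a vertex}
Let $\Pi$ be a unit intensity Poisson process on $\R\times(0,\infty)\times(0,1)$. We regard $(y,r,v)\in\Pi$ as a candidate with position $y$, birth time $r$ and mark $v$, and run~\eqref{eq:rule} for a single vertex $(0,s)$ on the line. That is, $r_0=s$, and $(y_k,r_k,v_k)$ is the earliest point of $\Pi$ with
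\[
r>r_{k-1}\qquad\text{and}\qquad v\le\varphi\bigl(r|y|/f(k-1)\bigr).
\]
Let $Z^\infty(s)$ be the number of $k\ge1$ with $r_k\le1$. From now on we fix $a\in(\gamma,1)$.

\begin{lemma}\label{lem:in}
\leavevmode
\begin{enumerate}
\item[(a)] There is a random variable $W>0$ with $\E e^{W/2}<\infty$ such that $f(Z^\infty(s))$ is stochastically dominated by $s^{-a}W$ for every $s\in(0,1]$.
\item[(b)] If $s=S$ is uniform on $(0,1)$ and independent of $\Pi$, then $Z^\infty(S)$ has law $\mu$, and for every Borel function $g$ that is nonnegative or bounded,
\[
\E\sum_{k=1}^{Z^\infty(S)}g(|y_k|)=m\langle\lambda,g\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $u=\log r$ and $\xi=r|y|/f(k-1)$, the points of $\Pi$ with $v\le\varphi(\xi)$ form a Poisson process of intensity $f(k-1)\dd u\cdot2\varphi(\xi)\dd\xi$. By the strong Markov property at the times $r_{k-1}$, the variables
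\[
\tau_k=\log(r_k/r_{k-1}),\qquad X_k=r_k|y_k|/f(k-1),\qquad k\ge1,
\]
are therefore all independent, with $\tau_k$ exponential of rate $f(k-1)$ and $X_k$ of density $2\varphi$, whatever the value of $s$. Put $T_k=\tau_1+\dots+\tau_k$, so that $r_k=se^{T_k}$. Then $Z^\infty(s)$ is the value at time $\log(1/s)$ of a pure birth process with rates $f(k)$, started at $0$.

(a) Choose $n\in\N$ with $f(k)\le a(k+n)$ for all $k$. Comparing holding times, $n+Z^\infty(s)$ is dominated by the size at time $\log(1/s)$ of a Yule process of rate $a$ with $n$ ancestors. This size is a sum of $n$ independent geometric variables $Q$ with $\P(Q>l)=(1-s^a)^l$ for $l\in\N_0$; see~\cite[Chapter~III]{AN}. As $\P(s^aQ>x)\le e^{1-x}$ and $f(k)\le k+n$, we can take for $W$ the sum of $n$ and of $n$ independent standard exponential variables.

(b) Given all the $\tau_l$ and $X_l$, the event $r_k=Se^{T_k}\le u$ has probability $ue^{-T_k}$, for $u\in[0,1]$. Hence
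\[
\P(Z^\infty(S)\ge k)=\E e^{-T_k}=\bar\mu(k),
\]
and, conditionally on $Z^\infty(S)\ge k$, the time $r_k$ is uniform on $(0,1)$ and independent of $X_k$, which still has density $2\varphi$. Since $|y_k|=f(k-1)X_k/r_k$, the expected sum equals $\sum_{k\ge1}\bar\mu(k)\,\E g(f(k-1)X/U)=m\langle\lambda,g\rangle$.
\end{proof}

On the circle $\T_t$, the candidates of an added vertex $(0,s)$ can be realized as the points of $\Pi$ with $|y|<t/2$ and $s<r\le1$. Since $Z^\infty(s)$ is finite, Lemma~\ref{lem:delete} gives the following coupling:
\begin{equation}\label{eq:couple}
\parbox{0.82\textwidth}{\emph{The in-neighbors of $(0,s)$ on $\T_t$ form a subset of $\{(y_k,r_k):1\le k\le Z^\infty(s)\}$, and they form the whole set for all sufficiently large $t$.}}
\end{equation}

\subsection{A bound on the outdegree}

\begin{lemma}\label{lem:out}
There are $C,\kappa>0$ such that $\P_t(Y_\oo\ge k)\le Ce^{-\kappa k}$ for all $t>0$ and $k\ge0$.
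\end{lemma}

\begin{proof}
Given $S=u$, vertices born after time $u$ do not affect $Y_\oo$. The map $(x,s)\mapsto(ux,s/u)$ turns the rest of the picture into the model on $\T_{ut}$ with $\oo=(0,1)$. It therefore suffices to prove the bound for $\oo=(0,1)$, uniformly in $t$, and for $k\ge1$.

Write $|x|=d(x,0)$ and $F_\x=f(Z_\x(1-))$. The vertex $\oo$ links to $\x=(x,s)$ exactly when $\V(\x,\oo)\le\varphi(|x|/F_\x)$, and these marks are independent of $H_t$. For $w>0$ let
\[
N=\#\{\x:\V(\x,\oo)\le\varphi(s^a|x|/w)\},\qquad
N'=\#\{\x:\oo\text{ links to }\x,\ F_\x>ws^{-a}\}.
\]
Since $\varphi$ is nonincreasing, $Y_\oo\le N+N'$.

The variable $N$ is Poisson with mean at most $\int_0^1ws^{-a}\dd s=w/(1-a)$. We choose $w=(1-a)k/e^2$, so that
\[
\P(N\ge k)\le(\E N)^k/k!\le(e\,\E N/k)^k\le e^{-k}.
\]
For $N'$ we use the Mecke formula. For a vertex added at $(x,s)$, the law of $F_{(x,s)}$ does not depend on $x$. By~\eqref{eq:couple} and Lemma~\ref{lem:in}(a), it is dominated by that of $s^{-a}W$. As $\int_\R\varphi(|x|/F)\dd x=F$ for every $F>0$, we obtain
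\[
\E N'\le\int_0^1\E\bigl[F_{(0,s)};\,F_{(0,s)}>ws^{-a}\bigr]\dd s
\le\frac{\E[W;\,W>w]}{1-a}\le\frac{\E[We^{W/4}]}{1-a}\,e^{-w/4}.
\]
The claim follows from $\P(Y_\oo\ge k)\le\P(N\ge k)+\E N'$, with $\kappa=(1-a)/(4e^2)$.
\end{proof}

We call a score $h$ \emph{uniformly integrable} if
\[
\sup_{t\ge1}\E_t\bigl[|h(\oo)|;\,|h(\oo)|>M\bigr]\to0\qquad\text{as }M\to\infty.
\]
By Lemma~\ref{lem:out}, every power of $Y$ is uniformly integrable. By~\eqref{eq:couple}, we have $Z_\oo\le Z^\infty(S)$, which has finite mean $m$. So $Z$ and $D=Z+Y$ are uniformly integrable as well.

\subsection{A law of large numbers by cutting the circle}

\begin{prop}\label{prop:lln}
If $h$ is a uniformly integrable score, then $A_\infty(h)=\lim_{t\to\infty}\E_th(\oo)$ exists and is finite, and $\E|A_t(h)-A_\infty(h)|\to0$.
\end{prop}

\begin{proof}
Fix $M,R>0$ and let $t\ge2R$. Cut $\T_t$ at the points $0,R,\dots,nR$, where $n=\lfloor t/R\rfloor$. This leaves $n$ arcs of length $R$ and a shorter remainder. Build a graph $H'$ from the same points and marks as $H_t$, but let each vertex examine only the candidates in its own arc. Let $A'_t$ be $1/t$ times the sum over all vertices of the truncated score $h\one\{|h|\le M\}$, evaluated in $H'$.

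\emph{The arcs are independent.} The $n$ full arcs contribute i.i.d.\ sums $\sigma_1,\dots,\sigma_n$, with $\E|\sigma_1|\le MR$. Their law does not depend on $t$, because distances within an arc are Euclidean. The contribution of the remainder also has expected absolute value at most $MR$. By the classical law of large numbers in $L^1$,
\begin{equation}\label{eq:iid}
\E\bigl|A'_t-\E\sigma_1/R\bigr|\to0\qquad\text{as }t\to\infty.
\end{equation}

\emph{Few edges are cut.} Let $B$ be the set of vertices that have, in $H_t$, an incoming edge from another arc. The law of $H_t$ is rotation invariant, so to compute $\E|B|$ we may rotate the set of cuts by an independent uniform amount. There are at most $2t/R$ cuts, and each falls on a given edge of length $\ell$ with probability $\ell/t$. The edge thus joins different arcs with probability at most $1\wedge(2\ell/R)$. We sum over the incoming edges of all vertices. By~\eqref{eq:mecke}, \eqref{eq:couple} and Lemma~\ref{lem:in}(b),
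\[
\frac{\E|B|}t\le\varepsilon(R):=m\int\Bigl(1\wedge\frac{2\ell}R\Bigr)\lambda(\mathrm d\ell),
\]
and $\varepsilon(R)\to0$ as $R\to\infty$ by dominated convergence.

\emph{Few neighborhoods change.} By Lemma~\ref{lem:delete}, $H'$ is a subgraph of $H_t$, and every missing edge points to a vertex of $B$. So a vertex has the same neighborhood in both graphs unless it lies in $B$ or is adjacent to $B$ in $H_t$. For any $M'>0$, the number of these exceptional vertices is at most
\begin{equation}\label{eq:nbr}
\sum_{\x\in B}(1+D_\x)\le M'|B|+\sum_{\x\in\X^t}(1+D_\x)\one\{1+D_\x>M'\}.
\end{equation}
With~\eqref{eq:mecke}, this gives
\[
\E|A_t(h)-A'_t|\le\E_t\bigl[|h(\oo)|;\,|h(\oo)|>M\bigr]
+2M\Bigl(M'\varepsilon(R)+\E_t\bigl[1+D_\oo;\,1+D_\oo>M'\bigr]\Bigr).
\]

Both $h$ and $1+D$ are uniformly integrable. Given $\epsilon>0$, we can therefore choose first $M$, then $M'$, then $R$, so that the right side is at most $\epsilon$ for all large $t$. By~\eqref{eq:iid} there is a constant $b_\epsilon$ with $\limsup_t\E|A_t(h)-b_\epsilon|\le\epsilon$. It follows that $|b_\epsilon-b_{\epsilon'}|\le\epsilon+\epsilon'$. Hence $b_\epsilon$ has a limit $b$ as $\epsilon\downarrow0$, and $\E|A_t(h)-b|\to0$. Finally, $b=\lim_t\E_th(\oo)$ by~\eqref{eq:mecke}.
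\end{proof}

\section{Specific proofs of the main results}\label{sec:proofs}

Every statistic in Section~\ref{sec:results} is a ratio of two averages of scores. Note that $A_t(1)=|\X^t|/t\to1$.

\subsection{Empirical indegree distribution}
Under the coupling~\eqref{eq:couple}, $g(Z_\oo)$ equals $g(Z^\infty(S))$ for large $t$, and $|g(Z_\oo)|\le g^*(Z^\infty(S))$ for all $t$. This bound is integrable by Lemma~\ref{lem:in}(b). So the score $g(Z)$ is uniformly integrable, and $A_\infty(g(Z))=\langle\mu,g\rangle$ by dominated convergence. Since $\langle\mu_t,g\rangle$ has the law of $A_t(g(Z))/A_t(1)$, Proposition~\ref{prop:lln} proves Theorem~\ref{thm:in}.\qed

\subsection{Empirical outdegree distribution}
By Proposition~\ref{prop:lln}, the limits $\nu(k)=\lim_t\P_t(Y_\oo=k)$ exist. If $g(k)=O(e^{\theta k})$ with $\theta<\kappa$, then Lemma~\ref{lem:out} bounds $|g(k)|\,\P_t(Y_\oo=k)$ by a summable sequence that does not depend on $t$. Hence $g(Y)$ is uniformly integrable and $A_\infty(g(Y))=\langle\nu,g\rangle$. Dividing by $A_t(1)$ gives part~(1) of Theorem~\ref{thm:out}. The choice $g=1$ shows that $\nu$ is a probability measure, and $g=\one_{[k,\infty)}$ gives part~(2).\qed

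\subsection{Clustering}
Let $\Delta_\x$ be the number of triangles whose youngest vertex is $\x$. Then
\[
c^{\rm av}(H_t)=\frac{A_t(c^{\rm loc})}{A_t(\one\{D\ge2\})},\qquad
c^{\rm glob}(H_t)=\frac{3A_t(\Delta)}{A_t\bigl(\binom D2\bigr)}.
\]
We first show that triangles occur. Choose $b>0$ with $\varphi(b)>0$. By~\eqref{eq:rule}, two vertices within distance $bf(0)$ are adjacent whenever their mark is at most $\varphi(b)$. Let $t>bf(0)$. With a positive probability that does not depend on $t$, the arc of length $bf(0)$ centered at $0$ contains at least two vertices older than $\oo$. Given the points, the two oldest of these form a triangle with $\oo$ with probability at least $\varphi(b)^3$. So there is $q>0$ such that
\begin{equation}\label{eq:tri}
\P_t(\Delta_\oo\ge1)\ge q\qquad\text{for all large }t.
\end{equation}

\subsubsection{Average clustering coefficient}
The scores $c^{\rm loc}$ and $\one\{D\ge2\}$ are bounded, so Proposition~\ref{prop:lln} applies to both. By~\eqref{eq:tri}, $A_\infty(\one\{D\ge2\})\ge q$. Choose $M$ with $\P_t(D_\oo>M)\le q/2$ for all $t\ge1$. If $\Delta_\oo\ge1$ and $D_\oo\le M$, then $c^{\rm loc}_\oo\ge M^{-2}$. Hence $A_\infty(c^{\rm loc})\ge q/(2M^2)>0$, which proves Theorem~\ref{thm:clust}(1).

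\subsubsection{Global clustering coefficient}
Since $\Delta\le Y^2$, the score $\Delta$ is uniformly integrable. Thus $A_t(\Delta)\to A_\infty(\Delta)$, and this limit lies in $[q,\infty)$ by~\eqref{eq:tri}.

If $\sum k^2\mu(k)<\infty$, then $Z^2$ is uniformly integrable by~\eqref{eq:couple}, and so is $\binom D2\le Z^2+Y^2$. The denominator $A_t(\binom D2)$ then converges to a finite limit, which is at least $q$ by~\eqref{eq:tri}. So $c^{\rm glob}(H_t)$ converges to a positive constant.

If $\sum k^2\mu(k)=\infty$, then for every $M$ the proof of Theorem~\ref{thm:in} gives
\[
A_t\Bigl(\binom D2\Bigr)\ge A_t\Bigl(\binom Z2\wedge M\Bigr)\longrightarrow\sum_k\mu(k)\Bigl(\binom k2\wedge M\Bigr).
\]
The right side tends to infinity with $M$. So the denominator tends to infinity in probability, and $c^{\rm glob}(H_t)\to0$. This completes the proof of Theorem~\ref{thm:clust}.\qed

\subsection{Empirical edge length distribution}
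For bounded Borel $g$, let $h_g(\x)$ be the sum of $g$ over the lengths of the incoming edges of $\x$. As $|h_g|\le\|g\|_\infty Z$, this score is uniformly integrable. By~\eqref{eq:couple}, dominated convergence and Lemma~\ref{lem:in}(b), we have $A_\infty(h_g)=m\langle\lambda,g\rangle$. Since $\langle\lambda_t,g\rangle$ has the law of $A_t(h_g)/A_t(h_1)$ and $m>0$, part~(1) of Theorem~\ref{thm:len} follows.

For part~(2), we have $\P(X>x)\asymp1\wedge x^{1-\delta}$. Therefore, uniformly in $y>0$,
\[
\P(X/U\ge y)=\E\bigl[1\wedge(X/y)\bigr]=\frac1y\int_0^y\P(X>x)\dd x\asymp\psi(y).
\]
Multiplying the argument of $\psi$ by a factor bounded away from $0$ and $\infty$ does not change its order, and $f(k-1)\asymp k$. Conditioning on $J$ thus gives~\eqref{eq:exact}.

Next, for any $\alpha>0$, splitting the sum at $k=K$ and comparing with integrals yields
\begin{align*}
\sum_{k\ge1}k^{-1-\alpha}\psi(K/k)
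&\asymp K^{-\alpha}+K^{-\beta}\sum_{k\le K}k^{\beta-\alpha-1}\bigl(1+\log(K/k)\bigr)^i\\
&\asymp\begin{cases}
K^{-\alpha}&\text{if }\alpha<\beta,\\
K^{-\beta}(1+\log K)^{i+1}&\text{if }\alpha=\beta,\\
K^{-\beta}(1+\log K)^{i}&\text{if }\alpha>\beta.
\end{cases}
\end{align*}
If $\bar\mu(k)\asymp k^{-1/\gamma}$, take $\alpha=1/\gamma-1$. In the three cases $j$ equals $1$, $i+2$ and $i+1$, which gives~\eqref{eq:log}. For general $f$, by~\eqref{eq:power} the sum in~\eqref{eq:exact} lies between constant multiples of the sums above with $\alpha=1/\gamma-1\pm\epsilon$, for every small $\epsilon>0$. This gives $\lambda([K,\infty))=K^{-\eta+o(1)}$. If $\eta<1/\gamma-1$, both values of $\alpha$ fall in the third case for small $\epsilon$, and~\eqref{eq:log} follows again.\qed

\section{Variants and further remarks}\label{sec:variants}

\subsection{Larger neighborhoods}
Proposition~\ref{prop:lln} also holds for scores that depend on the ball of any fixed radius $\rho$ in the graph distance. Indeed, \eqref{eq:nbr} is valid for every random vertex set $B$. It shows that if $\E|B|/t$ is small, then so is the corresponding quantity for $B$ together with its neighbors, uniformly in $t\ge1$. Applying this $\rho$ times bounds the number of balls that change, and the rest of the proof is the same.

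\subsection{Limits of the argument}
We obtain $\nu$, $c^{\rm av}_\infty$ and $c^{\rm glob}_\infty$ from limits of expectations in finite graphs. The infinite graph of~\cite{JM} and the almost sure local convergence to it are not needed for this, and we have not reproved them. They remain important for percolation questions~\cite{JM17,GM}. We also make no claim that the exponential bound in Theorem~\ref{thm:out} is sharp.

\end{document}
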